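\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hspace*{\fill}$\Box$\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}

\title{The Degrees of Ordinal Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Turing} machines with ordinal time, ordinal tape and ordinal parameters order the sets of ordinals by relative computability. This ordering is relative constructibility. We show that if $0^\sharp$ exists, then the resulting partial order of degrees is rigid and determines the set-theoretic universe. If moreover there is no greatest degree, then the order is biinterpretable with the universe, without parameters. We also construct a degree invariant operator which lies strictly between the identity and the sharp.
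\end{abstract}

\section{Introduction}

\textsc{Peter Koepke} \cite{Koepke} let \textsc{Turing} machines run through ordinal time on a tape of ordinal length. He proved that the sets of ordinals which they compute from finitely many ordinal parameters are exactly the constructible ones. As in the finite case, one can attach an \emph{oracle} tape carrying a set of ordinals $B$. Write $A\le B$ if some program computes $A$ from $B$ and finitely many ordinals. \textsc{Koepke}'s theorem relativizes (see \cite[Theorem 2.1]{CSW}):
\[ A\le B \quad\text{iff}\quad A\in L[B]. \]
Identifying mutually computable sets gives a partial order $\D$, the \emph{ordinal degrees}. Its least element consists of the constructible sets, and the sharp $A\mapsto A^\sharp$ plays the part of the jump.

A degree structure forgets the sets and the programs. It records only what can be computed from what. A central problem of computability theory is to find out how much is lost in this way. For the \textsc{Turing} degrees, the \emph{biinterpretability conjecture} of \textsc{Slaman} and \textsc{Woodin} \cite{SW05} is the assertion that nothing is lost: second-order arithmetic, together with the map from reals to degrees, can be reconstructed from the ordering alone. Ordinal machines accept arbitrary sets of ordinals as oracles, so in their case second-order arithmetic has to be replaced by the whole universe $V$. Our main result is the corresponding theorem.

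\begin{theorem}\label{main}
Assume that $0^\sharp$ exists.
\begin{enumerate}[a)]
\item $\D$ has no nontrivial automorphism. More generally, let $M$ and $N$ be inner models of $\ZFC$ containing $0^\sharp$, and let $\pi:\D^M\to\D^N$ be an isomorphism of their degree orderings. Then $M=N$ and $\pi$ is the identity.
\item Suppose that $V\neq L[A]$ for every set of ordinals $A$. Then $(\D,\le)$ is biinterpretable with $(V,\in)$ without parameters. That is, first-order formulas without parameters define in $(\D,\le)$ a copy of $(V,\in)$, together with the map which sends the copy of a set of ordinals $A$ to the degree of $A$.
\end{enumerate}
\end{theorem}

The hypothesis of b) says that there is no greatest degree. It holds, for instance, if every set has a sharp. Every degree invariant notion of set theory can then be expressed by the ordering of relative computability, and every statement of set theory is equivalent to a statement about this ordering. Some hypothesis is needed in both parts, since $L$ has one degree and each \textsc{Sacks} extension of $L$ has two.

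Another classical problem, raised by \textsc{Sacks}, asks for a degree invariant solution to \textsc{Post}'s problem. It is closely related to \textsc{Martin}'s conjecture, according to which no definable degree invariant operator lies strictly between the identity and the jump (see \cite{SS}). For ordinal computability there is such an operator.

\begin{theorem}\label{post}
There is a definable function $F$ such that $x<F(x)<x^\sharp$ for every degree $x$ which has a sharp.
\end{theorem}

The classical route to biinterpretability starts from the coding lemma of \textsc{Slaman} and \textsc{Woodin} \cite{SW86}, which uses \textsc{Cohen} generics over the sets to be coded. This tool is not available for arbitrary sets of ordinals. If $A$ computes all reals, then there is no \textsc{Cohen} real over $L[A]$. A \textsc{Cohen} subset of a larger cardinal, generic over $L[A]$, computes $A$. We use two other devices. The first makes antichains of degrees inside a generic extension definable, by attaching to each member a generic \emph{tag} which cannot be used without computing that member. The second represents any family of degrees above $0^\sharp$ as the joins of $0^\sharp$ with mutually generic sets, and so carries the first device beyond generic extensions.

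Degrees of constructibility go back to \textsc{Sacks} \cite{Sacks}. Much of the work on them realizes prescribed orderings in generic extensions of $L$, for example \cite{Far82,GS}. For the degrees of \emph{reals}, automorphisms and the first-order theory were studied by \textsc{Farrington} \cite{Far83} and by \textsc{Abraham} and \textsc{Shore} \cite{AS}, and \textsc{Notaro} \cite{Notaro} proved rigidity in the side-by-side \textsc{Sacks} model. A proof that the \textsc{Turing} degrees are rigid is given in the recent preprint \cite{OpenAI}. These results are not used here.

The overall plan of coding sets into intervals of degrees follows \textsc{Simpson} \cite{Simpson} and \cite{SW05}. The construction of generics from indiscernibles, one block at a time, is standard \cite{BJW,Friedman}. Our use of it is a transfinite form of jump inversion; for reals compare \cite{FH}. The idea behind the tags, that a closed forcing can be made to record a small generic set, comes from \textsc{Hamkins}' proof of the approximation property \cite{Hamkins}.

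\section{Ordinal Degrees}

We work in $\ZFC$, and in \textsc{G\"odel--Bernays} set theory when isomorphisms between proper classes are mentioned. By \textsc{G\"odel} pairing, tuples and sequences of sets of ordinals are regarded as sets of ordinals.

\begin{definition}
Sets of ordinals $A,B$ have the same \textbf{degree} if $L[A]=L[B]$. The degree $\deg(A)$ is represented by a set, using \textsc{Scott}'s trick. Put $\deg(A)\le\deg(B)$ if $A\in L[B]$. The class of degrees with this ordering is $\D$. A set or degree is \textbf{low} if it does not compute $0^\sharp$.
\end{definition}

Any two degrees have a join, $\deg(A)\vee\deg(B)=\deg(A,B)$, and every set of degrees has an upper bound. We write $[b,t]=\{x\mid b\le x\le t\}$, and we use $0^\sharp$ also for its degree. Relative constructibility is absolute. Hence the degrees $\D^M$ of an inner model $M$ of $\ZFC$ can be identified with a downward closed part of $\D$.

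We recall the facts about sharps that will be needed; see \cite{Jech} for these and for the facts on forcing below. Suppose that $B^\sharp$ exists. The model $L[B^\sharp]$ depends only on $L[B]$, and it contains $B$ and $0^\sharp$. No set generic extension of $L[B]$ contains $B^\sharp$. The \textsc{Silver} indiscernibles of $L[B]$ form a closed class, which is definable in $L[B^\sharp]$ and includes all uncountable cardinals above $\sup B$. Each indiscernible $\iota$ is \textsc{Mahlo} in $L[B]$, and $V_\iota\cap L[B]=L_\iota[B]\prec L[B]$.

Let $\nu\ge\sup B$ be infinite and let $\iota$ be the least indiscernible above $\nu$. Let $Y_n(B,\nu)$ be the set of elements of $L_\iota[B]$ which are definable in $L[B]$ from $B$, ordinals $\le\nu$, and $n$ indiscernibles above $\nu$. It does not matter which $n$ indiscernibles are used. The sets $Y_n(B,\nu)$ increase with $n$, their union is $L_\iota[B]$, and their sequence belongs to $L[B^\sharp]$. Each $Y_n(B,\nu)$ is an element of $L[B]$ of size $|\nu|$ there, and it is definable in $L[B]$ from $B$, $\nu$ and $n+1$ indiscernibles above $\nu$.

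A forcing is \emph{$\nu$-closed} if all descending sequences of length at most $\nu$ have lower bounds. We use three standard facts about forcing over an inner model $W$ of $\ZFC$.
\begin{enumerate}[(F1)]
\item Suppose that in $W$ the forcing $P$ has size at most $\nu$ and $Q$ is $\nu$-closed. Then any two $W$-generic filters $G\subseteq P$ and $H\subseteq Q$ are mutually generic, and every $\nu$-sequence of ordinals in $W[G][H]$ lies in $W[G]$ (\textsc{Easton}).
\item Let $W\subseteq W'$ be inner models of $\ZFC$, and let $H$ be generic over $W'$ for a forcing in $W$. Then every set of ordinals in $W[H]\cap W'$ lies in $W$.
\item Let $G$ be generic for a complete Boolean algebra $\B\in W$, and let $\dot A$ name a set of ordinals. If $\B'$ is the complete subalgebra generated by the values $\|\gamma\in\dot A\|$, then $W[G\cap\B']=W[\dot A^G]$.
\end{enumerate}

\begin{lemma}\label{generic}
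Let $B^\sharp$ exist, let $\nu\ge\sup B$ be infinite, and let $\iota$ be the least indiscernible of $L[B]$ above $\nu$. Suppose that in $L[B]$ the forcing $P$ is $\nu$-closed and all its maximal antichains belong to $L_\iota[B]$. Then $L[B^\sharp]$ contains a $P$-generic filter over $L[B]$.
\end{lemma}

\begin{proof}
By closure, every condition has an extension which lies below some member of each maximal antichain in $Y_n(B,\nu)$. Working in $L[B^\sharp]$, choose such extensions successively for $n=0,1,\ldots$. They generate a generic filter.
\end{proof}

\begin{lemma}\label{low}
If $0^\sharp$ exists, then every low set has a sharp.
\end{lemma}

\begin{proof}
Let $A\subseteq\mu$ be low, where $\mu$ is an infinite cardinal, and let $\lambda=\mu^{+\omega}$. Suppose that $A^\sharp$ does not exist. By \textsc{Jensen}'s covering theorem relative to $A$, every countable subset of $\lambda$ is contained in a set in $L[A]$ of size at most $\mu^+$. So $\lambda$ is singular in $L[A]$. Since $0^\sharp\notin L[A]$, the covering theorem applied inside $L[A]$ shows that $\lambda$ is singular in $L$. But $0^\sharp$ exists, so $\lambda$ is inaccessible in $L$, a contradiction.
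\end{proof}

\section{Generic Sets with Prescribed Joins}

A generic set which is built from $B^\sharp$ can be changed at one place between any two consecutive indiscernibles, and it will still be generic. Since $B^\sharp$ knows these places, they can store arbitrary information. We arrange the generic set in rows and give each row its own message.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $\iota_0$ & $\iota_1$ & $\ldots$ & $\iota_\eta$ & $\iota_{\eta+1}$ & $\ldots$ & $\iota_{\eta\cdot2}$\\
\hline
$U_0$ & $X_0(0)$ & $X_0(1)$ & $\ldots$ & $*$ & $*$ & $\ldots$ & $*$\\
\hline
$U_1$ & $*$ & $*$ & $\ldots$ & $X_1(0)$ & $X_1(1)$ & $\ldots$ & $*$\\
\hline
$U_2$ & $*$ & $*$ & $\ldots$ & $*$ & $*$ & $\ldots$ & $X_2(0)$\\
\hline
\end{tabular}

\smallskip
{\small\emph{The rows at the indiscernibles. The entries $*$, and all cells not shown, are computed from $B^\sharp$.}}
\end{center}

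\begin{lemma}\label{rows}
Let $B^\sharp$ exist, let $(X_\alpha\mid\alpha<\kappa)$ be any nonempty sequence of sets of ordinals, and let $\mu$ be an ordinal. Then there is a sequence $\vec U=(U_\alpha\mid\alpha<\kappa)$ of sets of ordinals such that:
\begin{enumerate}[a)]
\item $L[B,\vec U]$ is a set generic extension of $L[B]$ with no new subsets of $\mu$;
\item $U_\alpha\notin L[B,(U_\beta\mid\beta\neq\alpha)]$ for all $\alpha<\kappa$;
\item $L[B^\sharp,U_\alpha]=L[B^\sharp,X_\alpha]$ for all $\alpha<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is infinite and above $\kappa$ and $\sup B$. Take $\eta>0$ with $X_\alpha\subseteq\eta$ for all $\alpha$, and let $\rho$ be the ordinal product $\eta\cdot\kappa$. Let $(\iota_\xi\mid\xi\le\rho)$ enumerate the first indiscernibles of $L[B]$ above $\mu$.

We define forcings in $L[B]$. For inaccessible $\lambda$ let $C_\lambda$ consist of the partial functions from $\kappa\times[\lambda,\lambda^+)$ to $2$ of size at most $\lambda$. Let $P_\xi$ be the \textsc{Easton} support product of the $C_\lambda$ for $\iota_0\le\lambda<\iota_\xi$. Let the \emph{block} $P^\xi$ be the corresponding product for $\iota_\xi\le\lambda<\iota_{\xi+1}$. Since the indiscernibles are \textsc{Mahlo}, $P_\xi$ is contained in $L_{\iota_\xi}[B]$ and satisfies the $\iota_\xi$-chain condition. The block $P^\xi$ is $\iota_\xi$-closed, and its maximal antichains belong to $L_{\iota_{\xi+1}}[B]$.

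\emph{Claim.} Let $G^\xi$ be $P^\xi$-generic over $L[B]$ for each $\xi<\rho$. Let $G_\xi$ be the set of conditions in $P_\xi$ whose restriction to each block $P^\zeta$, $\zeta<\xi$, lies in $G^\zeta$. Then $G_\xi$ is generic over $L[B]$ for all $\xi\le\rho$.

We argue by induction on $\xi$. At a successor, $P_{\xi+1}\cong P_\xi\times P^\xi$, and (F1) applies. At a limit $\xi$ we have $\iota_\xi=\sup_{\zeta<\xi}\iota_\zeta$ and $P_\xi=\bigcup_{\zeta<\xi}P_\zeta$. By the chain condition, a maximal antichain of $P_\xi$ is contained in some $P_\zeta$ with $\zeta<\xi$. It is maximal there, so it meets $G_\zeta\subseteq G_\xi$. This proves the claim.

By Lemma \ref{generic}, choose a sequence $(G^\xi\mid\xi<\rho)$ of generics for the blocks inside $L[B^\sharp]$. Let $g\in L[B^\sharp]$ be the two-valued function which they determine. Obtain $g'$ from $g$ by resetting
\[ g'(\alpha,\iota_{\eta\cdot\alpha+\zeta})=1 \quad\text{iff}\quad \zeta\in X_\alpha \qquad(\alpha<\kappa,\ \zeta<\eta). \]
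This changes at most one value in each block. So $g'$ is generic on each block, and by the claim it is $P_\rho$-generic over $L[B]$. Put $U_\alpha=\{\gamma\mid g'(\alpha,\gamma)=1\}$.

Part a) holds since $P_\rho$ is $\mu$-closed. Part b) holds since $P_\rho$ is the product of the atomless forcing which adds row $\alpha$ and the forcing which adds the other rows. Finally, $U_\alpha$ and $X_\alpha$ can be computed from each other using $g$ and $(\iota_\xi\mid\xi\le\rho)$. Both of these lie in $L[B^\sharp]$, which gives c).
\end{proof}

\begin{lemma}\label{three}
If $0^\sharp$ exists, then every degree is the join of three low degrees.
\end{lemma}

\begin{proof}
This is trivial for low degrees, so let $0^\sharp\in L[A]$. Lemma \ref{rows} with $B=\emptyset$ and $\kappa=1$ gives a set $U$, generic over $L$, with $L[0^\sharp,U]=L[A]$. In $L[0^\sharp]$ the \textsc{Cohen} reals over $L$ form a comeager set. So there is $C\in L[0^\sharp]$ such that both $C$ and the symmetric difference $C'=C\mathbin{\triangle}0^\sharp$ are \textsc{Cohen} over $L$. Then $U,C,C'$ are low and $L[U,C,C']=L[A]$.
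\end{proof}

\section{Defining Antichains of Degrees}

We now describe a first-order scheme which can single out a given antichain inside a generic extension.

\begin{definition}
For degrees $b,u,t$ let $J(b,u,t)$ be the class of all $y\in[b,u]$ such that
\[ \exists z\,\bigl(u\le z<t\ \wedge\ \forall x\in[b,t]\ (x\le z\text{ or }y\le x)\bigr). \]
Let $M(b,u,t)$ be the class of maximal elements of $J(b,u,t)$.
\end{definition}

So $y$ belongs to $J(b,u,t)$ if it cannot be avoided by anyone who leaves a certain proper part $[b,z]$ of the interval $[b,t]$. Note that all quantifiers in the definition range over $[b,t]$.

\begin{lemma}\label{tags}
Let $B^\sharp$ exist and let $L[U]$ be a set generic extension of $L[B]$. Let $(A_\alpha\mid\alpha<\kappa)\in L[U]$ be a sequence of sets of ordinals with $B\in L[A_\alpha]$, and let $\mu$ be an ordinal. Write $b,u,a_\alpha$ for the degrees of $B,U,A_\alpha$. Then there is a sequence $(T_\alpha\mid\alpha<\kappa)$ of sets of ordinals with the following properties, where $T_I$ denotes $(T_\alpha\mid\alpha\in I)$.
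\begin{enumerate}[a)]
\item Every subset of $\mu$ in $L[U,T_\kappa]$ lies in $L[U]$.
\item If $I\subseteq\kappa$, $I\in L[B]$ and $t=\deg(U,T_I)$, then
\[ J(b,u,t)=\bigcup_{\alpha\in I}\,[b,a_\alpha]. \]
So if the $a_\alpha$ for $\alpha\in I$ are pairwise incomparable, then $M(b,u,t)=\{a_\alpha\mid\alpha\in I\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=L[B]$ and $L[U]=W[G]$, where $G$ is generic for a complete Boolean algebra $\B\in W$. Choose in $W$ a sequence of names $\dot A_\alpha$ for the sets $A_\alpha$. Let $\delta$ be an infinite cardinal of $W$ above $\kappa$, $\mu$ and $\sup B$, such that $\B\in L_\delta[B]$ and each $\dot A_\alpha$ is forced to be a subset of $\delta$. Let $\lambda=(\delta^+)^W$.

In $W$, let $\B_\alpha$ be the complete subalgebra generated by the values $\|\gamma\in\dot A_\alpha\|$. Let $Q_\alpha$ be the set of sequences of elements of $\B_\alpha$ of length less than $\lambda$, ordered by extension. Let $Q$ be the full product of the $Q_\alpha$. It is $\delta$-closed, so Lemma \ref{generic} with $\nu=\delta$ provides a $Q$-generic filter $H$ over $W$. By (F1), $H$ is generic over $W[G]$ and adds no $\delta$-sequences of ordinals to $W[G]$.

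Let $H_\alpha$ be the $\alpha$-th coordinate of $H$, and let $h_\alpha:\lambda\to\B_\alpha$ be its union. The \emph{tag} of $A_\alpha$ is
\[ T_\alpha=\{\zeta<\lambda\mid h_\alpha(\zeta)\in G\}. \]
Part a) is now clear. For b), fix $I$ and put
\[ x_\alpha=\deg(A_\alpha,T_\alpha),\qquad z_\alpha=\deg(U,T_{I\setminus\{\alpha\}})\qquad(\alpha\in I). \]
Then $x_\alpha\in[b,t]$. We shall prove four statements, for all $\alpha\in I$.
\begin{enumerate}[(1)]
\item If $y\le x_\alpha$ and $y\le u$, then $y\le a_\alpha$.
\item $u\le z_\alpha<t$.
\item If $u\le z\le t$ and $x_\beta\le z$ for all $\beta\in I$, then $z=t$.
\item If $x\in[b,t]$ and $x\not\le z_\alpha$, then $a_\alpha\le x$.
\end{enumerate}
These imply b). By (2) and (4), $z_\alpha$ witnesses $[b,a_\alpha]\subseteq J(b,u,t)$. Conversely, let $z$ witness $y\in J(b,u,t)$. By (3) there is $\alpha\in I$ with $x_\alpha\not\le z$. Then $y\le x_\alpha$, and $y\le a_\alpha$ by (1).

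For (1), note that $G\cap\B_\alpha\in L[A_\alpha]$ by (F3). So $T_\alpha\in L[A_\alpha][H]$. As $H$ is generic over $L[U]$, the statement follows from (F2).

For the other statements, fix $\alpha$ and write $H^-$ and $q^-$ for the parts of $H$ and of a condition $q$ outside coordinate $\alpha$. A sequence in $Q_\alpha$ can always be continued by either of the Boolean values $0$ and $1$. Hence $T_\alpha\notin W[G][H^-]$ by genericity, which gives (2).

For (3), let $z=\deg(Z)$. Let $\gamma_\beta$ be the position of $T_\beta$ in the canonical well-ordering of $L[Z]$. The sequence $(\gamma_\beta\mid\beta\in I)$ lies in $L[U,T_I]\subseteq W[G][H]$. Since $\kappa\le\delta$, it lies in $W[G]\subseteq L[Z]$. So $T_I\in L[Z]$.

It remains to prove (4). Let $x=\deg(X)$ and $W'=L[U,T_{I\setminus\{\alpha\}}]$. Then $X\in W'[H_\alpha]\setminus W'$, and $H_\alpha$ is generic over $W[G][H^-]\supseteq W'$. By (F2),
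\[ X\notin W[G][H^-]. \]
For some $\tau$, $X$ is the $\tau$-th set of ordinals in the canonical well-ordering of $L[U,T_I]$. Let $\dot X$ be the $\B\times Q$-name given by this description. The value of $\dot X$ depends only on the generic filter on $\B$ and on the tags. Choose $(p_0,q_0)\in G\times H$ forcing $\dot X\notin W[\dot G][\dot H^-]$.

Say that a condition $(p,q)$ \emph{splits} if there are $q^0,q^1\le q$ with $(q^0)^-=(q^1)^-$, and an ordinal $\xi$, such that
\[ (p,q^0)\Vdash\xi\notin\dot X\qquad\text{and}\qquad(p,q^1)\Vdash\xi\in\dot X. \]

\emph{Claim 1.} For every $(p,q)\le(p_0,q_0)$ there is $p'\le p$ such that $(p',q)$ splits.

Suppose not. Then there cannot be two conditions $(p_1,r_1),(p_2,r_2)\le(p,q)$ which decide some ``$\xi\in\dot X$'' oppositely, and for which $(p_1,r_1^-)$ and $(p_2,r_2^-)$ are compatible. Indeed, we could strengthen both to agree on $\B$ and outside coordinate $\alpha$, and obtain a splitting. So $(p,q)$ forces that $\xi\in\dot X$ iff some $(p_1,r_1)\le(p,q)$ with $p_1\in\dot G$ and $r_1^-\in\dot H^-$ forces $\xi\in\dot X$. This defines $\dot X$ in $W[\dot G][\dot H^-]$, a contradiction.

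\emph{Claim 2.} There is $(p,q_1)\in G\times H$ such that $(p,q)$ splits for every $q\le q_1$.

For nonzero $p\in\B$, let $D_p$ be the set of $q$ such that either $(p,q)$ does not split, or $(p,q')$ splits for all $q'\le q$. This set is open and dense in $Q$. Since $Q$ is $\delta$-closed and $|\B|\le\delta$, there is $q_1\in H$ below $q_0$ which lies in every $D_p$. By Claim 1, the set of $p$ such that $(p,q_1)$ splits is dense below $p_0$. Any such $p\in G$ is as required.

Fix $p$ and $q_1$ as in Claim 2, and let $q\le q_1$ be arbitrary. In $W$ we construct a descending sequence $(r_\gamma\mid\gamma\le\delta)$ in $Q$ with $r_0=q$, and ordinals $(\xi_\gamma\mid\gamma<\delta)$. At limits we take lower bounds. Given $r_\gamma$, let $q^0,q^1,\xi_\gamma$ witness that $(p,r_\gamma)$ splits. We may assume that $q^0(\alpha)$ and $q^1(\alpha)$ have the same length. Put $c=\|\gamma\in\dot A_\alpha\|\in\B_\alpha$. Let $r_{\gamma+1}$ agree with $q^0$ and $q^1$ outside coordinate $\alpha$, and let
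\[ r_{\gamma+1}(\alpha)(\zeta)=\bigl(c\wedge q^1(\alpha)(\zeta)\bigr)\vee\bigl(\neg c\wedge q^0(\alpha)(\zeta)\bigr). \]
This is a condition, and it extends $r_\gamma$ because $q^0$ and $q^1$ do. We claim that
\[ (p,r_{\gamma+1})\Vdash\ \xi_\gamma\in\dot X\leftrightarrow\gamma\in\dot A_\alpha. \]
Let $G'\times H'$ be a generic filter containing $(p,r_{\gamma+1})$. Put $i=1$ if $c\in G'$, and $i=0$ otherwise. In the $\alpha$-th generic sequence of $H'$, replace the initial segment $r_{\gamma+1}(\alpha)$ by $q^i(\alpha)$. The result is a generic filter $G'\times H''$ containing $(p,q^i)$. It yields the same tags as $G'\times H'$, and therefore the same value of $\dot X$. So this value contains $\xi_\gamma$ iff $i=1$, as claimed.

Thus $(p,r_\delta)$ forces $\dot A_\alpha=\{\gamma<\delta\mid\xi_\gamma\in\dot X\}$, for a sequence $(\xi_\gamma\mid\gamma<\delta)\in W$. Conditions $r_\delta$ of this kind are dense below $q_1$, so one of them lies in $H$. Since $W\subseteq L[X]$, we conclude that $A_\alpha\in L[X]$.
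\end{proof}

\section{Naming Relations}

A binary relation can be described by four antichains: its vertices, its edges, the joins of edges with their sources, and the joins of edges with their targets.

\begin{definition}
A \textbf{name} is a tuple of degrees $p=(b,u,t_1,t_2,t_3,t_4,h)$. The join of its entries is $\lceil p\rceil$. Write $M_i$ for $M(b,u,t_i)$, and put
\begin{align*}
E_p&=\{(v,w)\in M_1\times M_1\mid\exists e\in M_2\ (e\vee v\in M_3\text{ and }e\vee w\in M_4)\},\\
R_p&=\{(v\vee h,w\vee h)\mid(v,w)\in E_p\}.
\end{align*}
The field of $R_p$ is denoted by $F_p$.
\end{definition}

From now on the word ``name'' has this meaning. The relation $R_p$ is defined in $(\D,\le)$ from $p$ by one fixed formula, whose quantifiers range over $[b,\lceil p\rceil]$. For an arbitrary name, $R_p$ may be a proper class. The bound on the quantifiers limits the information which a name can carry.

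\begin{lemma}\label{local}
Let $\lceil p\rceil\le\deg(C)$. If $R_p$ is a set which is well-founded and extensional on $F_p$, then the transitive collapse of $(F_p,R_p)$ belongs to $L[C]$.
\end{lemma}

\begin{proof}
Represent each degree below $\deg(C)$ by its least member in the canonical well-ordering of $L[C]$. The copy of $R_p$ on these representatives is definable in $L[C]$. As it is a set, it is an element of $L[C]$, and the collapse is absolute.
\end{proof}

\begin{lemma}\label{represent}
Let $B^\sharp$ exist and let $E\in L[B]$ be a binary relation on an ordinal $\kappa>0$. Let $(X_\alpha\mid\alpha<\kappa)$ be any sequence of sets of ordinals and let $\mu$ be an ordinal. Then there are a name $p$ with $b=h=\deg(B)$ and all entries above $b$, and pairwise distinct degrees $v_\alpha\ge b$, such that:
\begin{enumerate}[a)]
\item $R_p=E_p=\{(v_\alpha,v_\beta)\mid(\alpha,\beta)\in E\}$;
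\item $v_\alpha\vee\deg(B^\sharp)=\deg(X_\alpha,B^\sharp)$ for all $\alpha<\kappa$;
\item every subset of $\mu$ whose degree is below $\lceil p\rceil$ lies in $L[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{rows} to an index set which has one index for each $\alpha<\kappa$ and one for each pair in $E$, enumerated in $L[B]$. Use the message $X_\alpha$ at $\alpha$ and the empty message at the pairs. We obtain rows $U_\alpha$ and $U_{\alpha\beta}$. Put
\[ U=(B,\vec U),\qquad v_\alpha=\deg(B,U_\alpha),\qquad e_{\alpha\beta}=\deg(B,U_{\alpha\beta}). \]
Then b) holds. By Lemma \ref{rows} b), one finite join of these degrees is below another iff all its rows occur in the other. So
\[ \{v_\alpha\mid\alpha<\kappa\},\qquad\{e_{\alpha\beta}\},\qquad\{e_{\alpha\beta}\vee v_\alpha\},\qquad\{e_{\alpha\beta}\vee v_\beta\} \]
are antichains, where $(\alpha,\beta)$ ranges over $E$. Their natural representatives form a sequence in $L[U]$, divided into four parts by index sets in $L[B]$. Lemma \ref{tags} gives $t_1,\ldots,t_4\ge u=\deg(U)$ such that $M(b,u,t_i)$ is the $i$-th antichain. The independence of the rows now gives a). Part c) follows from Lemma \ref{rows} a) and Lemma \ref{tags} a).
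\end{proof}

\begin{lemma}\label{high}
If $0^\sharp$ exists, then every set of pairs of degrees above $0^\sharp$ is of the form $R_p$.
\end{lemma}

\begin{proof}
Let the set be $\{(\deg X_{2i},\deg X_{2i+1})\mid i<\theta\}$. Apply Lemma \ref{represent} with $B=\emptyset$ and $E=\{(2i,2i+1)\mid i<\theta\}$. Then change the last entry $h$ of the resulting name to $0^\sharp$.
\end{proof}

For a set $a$, let $a^*$ be the least transitive set which has $a$ and $1$ as elements. The field of the membership relation on $a^*$ is all of $a^*$. We say that $p$ \emph{presents} $a$ if $R_p$ is isomorphic to this relation.

\begin{lemma}\label{inf}
Let $A$ be a set of ordinals.
\begin{enumerate}[a)]
\item If $p$ presents $A$, then $\deg(A)\le\lceil p\rceil$.
\item Suppose that $A^\sharp$ exists and $y\not\le\deg(A)$. Then some $p$, with all entries above $\deg(A)$, presents $A$ and satisfies $y\not\le\lceil p\rceil$. If there is no greatest degree, we can also arrange that $v\mapsto v\vee\deg(A^\sharp)$ is injective on $F_p$.
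\end{enumerate}
So if $A^\sharp$ exists, then $\deg(A)$ is the greatest lower bound of the degrees $\lceil p\rceil$ for $p$ presenting $A$.
\end{lemma}

\begin{proof}
Part a) is Lemma \ref{local}. For b), let $y=\deg(Y)$ with $Y\subseteq\mu$. Apply Lemma \ref{represent} with $B=A$ and a relation $E\in L[A]$ which is isomorphic to membership on $A^*$. If there is no greatest degree, then the degrees above $\deg(A^\sharp)$ form a proper class. In that case we take $X_\alpha$ of pairwise distinct degrees above $\deg(A^\sharp)$.
\end{proof}

\section{Rigidity and Biinterpretability}

Lemma \ref{inf} describes a degree by the isomorphism types which occur above it. This description is preserved by isomorphisms of the ordering.

\medskip
\begin{proof}[Proof of Theorem \ref{main} a)]
All our lemmas hold inside $M$ and inside $N$. If $p$ is a name in $\D^M$, then $R_p$ is the same in $\D^M$ as in $\D$, and $\pi$ maps $R_p$ isomorphically onto $R_{\pi(p)}$.

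Let $A\in M$ be low. It has a sharp in $M$, by Lemma \ref{low}. Let $\mathcal P$ be the nonempty class of names in $\D^M$ which present $A$. For $p\in\mathcal P$, the name $\pi(p)$ presents $A$ as well, so
\[ \deg(A)\le\lceil\pi(p)\rceil=\pi(\lceil p\rceil). \]
In particular $A\in N$. By Lemma \ref{inf}, $\deg(A)$ is the greatest lower bound in $\D^M$ of the $\lceil p\rceil$ for $p\in\mathcal P$. So $\pi(\deg(A))$ is the greatest lower bound in $\D^N$ of the $\pi(\lceil p\rceil)$. Therefore $\deg(A)\le\pi(\deg(A))$.

Since $\pi$ preserves joins, Lemma \ref{three} gives $x\le\pi(x)$ for all $x\in\D^M$. The same argument applies to $\pi^{-1}$, so $\pi(x)\le x$. Hence $\pi$ is the identity. The models $M$ and $N$ have the same sets of ordinals, so they are equal.
\end{proof}

The argument also applies to cones, since the names in Lemma \ref{inf} b) lie above $\deg(A)$. If $a$ has a sharp and $\pi$ is an isomorphism from the cone above $a$ onto the cone above $a'$, then $a\vee a'$ is a lower bound of the relevant degrees $\pi(\lceil p\rceil)$. Hence $a\le\pi(a)=a'$. So distinct degrees which have sharps have non-isomorphic cones.

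For the rest of this section assume that $0^\sharp$ exists and that there is no greatest degree. We have to compare relations named in different parts of $\D$, and to recognize well-foundedness. Above $0^\sharp$ this is possible by Lemma \ref{high}. Other relations will first be moved there. We may not mention $0^\sharp$, which is not yet known to be definable, so we ask that they can be moved above \emph{every} degree.

\begin{definition}
Let $F$ and $F'$ be classes of degrees.
\begin{enumerate}[a)]
\item A \textbf{link} for $F$ is an injective function with domain $F$ which has the form $\{(v,y)\mid v\in F,\ (v\vee k,y)\in R_q\}$ for some degree $k$ and some name $q$.
\item $F$ is \textbf{tame} if for every degree $h$ it has a link whose values are above $h$.
\item A relation between $F$ and $F'$ is \textbf{accessible} if it has the form
\[ \{(v,w)\in F\times F'\mid(f(v),f'(w))\in R_r\} \]
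for links $f$ for $F$ and $f'$ for $F'$, and a name $r$.
\end{enumerate}
\end{definition}

Links and accessible relations are given by finitely many degrees, so quantification over them is first-order in $\D$. Lemma \ref{high} has two consequences.
\begin{enumerate}[(T1)]
\item If $F$ is a set and $v\mapsto v\vee k$ is injective on $F$ for some $k\ge0^\sharp$, then $F$ is tame. For there are injections from $F$ into the degrees above $h\vee0^\sharp$, and every such injection is a link.
\item If $F$ and $F'$ are tame, then every \emph{set} contained in $F\times F'$ is accessible. For we can use links with values above $0^\sharp$.
\end{enumerate}

Call a name $p$ \emph{good} if $F_p$ is a tame set on which $R_p$ is well-founded and extensional.

\begin{lemma}\label{good}
The class of good names is definable in $(\D,\le)$ without parameters.
\end{lemma}

\begin{proof}
Call $S\subseteq F_p$ accessible if it is the domain of an accessible relation between $F_p$ and $F_p$. We show that $p$ is good iff the following first-order conditions hold.
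\begin{enumerate}[i.]
\item $F_p$ is tame, and $R_p$ is extensional on $F_p$.
\item Every nonempty accessible $S\subseteq F_p$ has an $R_p$-minimal element.
\item There are a link $f$ for $F_p$ and a name $r$ such that every accessible $S\subseteq F_p$ equals $\{v\in F_p\mid(f(v),y)\in R_r\}$ for some degree $y$.
\end{enumerate}
Let $p$ be good. Conditions i and ii are clear. For iii, take a link $f$ with values above $0^\sharp$, and choose distinct degrees $y_S\ge0^\sharp$ for the subsets $S$ of $F_p$. By Lemma \ref{high}, $\{(f(v),y_S)\mid v\in S\subseteq F_p\}$ is of the form $R_r$.

Conversely, assume i--iii. By (T2), every set $S\subseteq F_p$ is accessible. So it suffices to show that $F_p$ is a set. Let $\deg(C)$ be above $\lceil p\rceil$, $\lceil r\rceil$ and the parameters of $f$. Represent the degrees below $\deg(C)$ in $L[C]$, as in Lemma \ref{local}. Then $F_p$, $f$ and $R_r$ are definable in $L[C]$. If $S$ is nonempty, the degree $y$ in iii is below $\deg(C)$. Hence every set $S\subseteq F_p$ belongs to $L[C]$.

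If $F_p$ were a proper class, it would have an injective enumeration $e$ by all the ordinals which is definable in $L[C]$. For every set of ordinals $A$ we would have $e[A]\in L[C]$, and so $A\in L[C]$. Then $\deg(C)$ would be the greatest degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
A \emph{code} is a pair $(p,y)$ where $p$ is good and $y\in F_p$. Its \emph{value} $\val(p,y)$ is the image of $y$ under the transitive collapse of $(F_p,R_p)$. The class of codes is definable in $\D$ by Lemma \ref{good}, and the function $\val$ is definable in $V$.

Every set $a$ is a value. To see this, copy the membership relation of $a^*$ onto distinct degrees above $0^\sharp$. The copy is some $R_p$ by Lemma \ref{high}, and $p$ is good by (T1).

We have $\val(p,y)=\val(p',y')$ iff there is an isomorphism from an $R_p$-downward closed subset of $F_p$ onto an $R_{p'}$-downward closed subset of $F_{p'}$ which sends $y$ to $y'$. By (T2) we may require the isomorphism to be accessible. So equality of values is definable in $\D$. Moreover, $\val(p,y)\in\val(p',y')$ iff $\val(p,y)=\val(p',z)$ for some $z$ with $(z,y')\in R_{p'}$. Thus the codes, modulo equality of values, form a copy of $(V,\in)$ which is definable in $\D$ without parameters. Any set-theoretic statement about values can now be expressed in $\D$.

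It remains to define the degree map. For a code $c$ and a degree $x$, let $\Delta(c,x)$ say that $x$ is the greatest lower bound of
\[ \{\lceil p\rceil\mid\text{there is a code $(p,y)$ with }\val(p,y)=\val(c)\}. \]
Suppose that $\val(c)$ is a low set of ordinals $A$. By Lemma \ref{local}, $\deg(A)$ is a lower bound of this class. By Lemma \ref{low}, $A^\sharp$ exists. The names supplied by Lemma \ref{inf} b) are good, by (T1) with $k=\deg(A^\sharp)$. They show that $\deg(A)$ is the greatest lower bound. So $\Delta(c,x)$ holds iff $x=\deg(A)$.

Finally, let $\val(c)$ be an arbitrary set of ordinals $A$. By Lemma \ref{three}, $x=\deg(A)$ iff there are codes $c_1,c_2,c_3$ and degrees $x_1,x_2,x_3$ such that:
\begin{itemize}
\item the values $A_i$ of the $c_i$ are low sets of ordinals, and $L[A]=L[A_1,A_2,A_3]$;
\item $\Delta(c_i,x_i)$ holds for $i=1,2,3$, and $x=x_1\vee x_2\vee x_3$.
\end{itemize}
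This is a first-order condition on $c$ and $x$ in $(\D,\le)$.
\end{proof}

\begin{corollary}
Assume that $0^\sharp$ exists and that there is no greatest degree.
\begin{enumerate}[a)]
\item A relation on degrees is definable in $(\D,\le)$ iff it is definable in $(V,\in)$. This holds both with and without parameters. In particular, the degree $0^\sharp$, the sharp operation, the degrees of reals and the degrees of ordinal definable sets are definable from the ordering alone.
\item There are computable translations between the first-order theories of $(\D,\le)$ and $(V,\in)$, in both directions.
\item The only elementary embedding of $(\D,\le)$ into itself is the identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts a) and b) follow by translating formulas through the two interpretations. A set parameter is replaced by one of its codes. In c), an elementary embedding $j$ of $\D$ induces an elementary embedding $j^*:V\to V$ by $j^*(\val(c))=\val(j(c))$. Since the degree map is definable, $j(\deg(A))=\deg(j^*(A))$. By \textsc{Kunen}'s theorem $j^*$ is the identity, and hence so is $j$.
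\end{proof}

\section{A Degree Invariant Intermediate Operator}

Lemma \ref{generic} gives generic sets between $A$ and $A^\sharp$, but they depend on $A$ and not only on its degree. The dependence can be confined to finitely many steps of the construction, because two oracles of the same degree generate the same hulls from some point on.

\medskip
\begin{proof}[Proof of Theorem \ref{post}]
Let $x$ be a degree with a sharp, and let $W=L[A]$ for any $A$ of degree $x$. Let $\nu$ be the least infinite cardinal of $W$ such that $W=L[A]$ for some $A\subseteq\nu$. Call such sets $A$ \emph{generators}. Let $\lambda$ be the least inaccessible cardinal of $W$ above $\nu$, and put $K=\HOD^W$. By \textsc{Vop\v{e}nka}'s theorem, $W$ is a generic extension of $K$ by a forcing of size at most $\delta=(\nu^{++})^W<\lambda$. Let $P$ be the forcing of $K$ which consists of the binary sequences of length less than $\lambda$. All these objects depend only on $x$.

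For a generator $A$ put $Z_n(A)=Y_n(A,\nu)\cap V_{\lambda+1}$. The union of these sets is $V_{\lambda+1}\cap W$. Let $q_n(A)$ be the least $q\in P$, in the canonical well-ordering of $K$, such that
\[ p^\frown q\in D\quad\text{for all $p\in P\cap Z_n(A)$ and all open dense $D\subseteq P$ in $K\cap Z_n(A)$}. \]
Such a $q$ exists. Indeed, the set of pairs $(p,D)$ concerned has size at most $\nu$ in $W$, so it is covered by a set in $K$ of size at most $\delta$. Since $P$ is $\delta$-closed in $K$, we can treat the pairs in the covering set one after the other. Put
\[ g(A)=q_0(A)^\frown q_1(A)^\frown q_2(A)^\frown\cdots. \]

The condition $q_n(A)$ is definable in $W$ from $\nu$ and $Y_n(A,\nu)$, so it lies in $Z_{n+1}(A)$. Hence the concatenation of the first $n$ pieces lies in $Z_n(A)$, and the concatenation of the first $n+1$ pieces lies in every open dense set in $K\cap Z_n(A)$. Thus $g(A)$ is $P$-generic over $K$, and by (F1) it is generic over $W$. It follows that $g(A)\notin W$ and $A^\sharp\notin W[g(A)]$. The construction can be carried out in $L[A^\sharp]$. Therefore
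\[ x<\deg(A,g(A))<x^\sharp. \]

Now let $A'$ be another generator. Take $m$ such that $A'\in Z_m(A)$ and $A\in Z_m(A')$. The uncountable cardinals above $\nu$ are indiscernibles for both generators, and we may use them to define both sequences of hulls. So $Z_n(A)=Z_n(A')$, and hence $q_n(A)=q_n(A')$, for all $n\ge m$. The sequences $g(A)$ and $g(A')$ thus consist of a common tail preceded by initial segments which lie in $K$. Consequently $W[g(A)]=W[g(A')]$, and $F(x)=\deg(A,g(A))$ is well defined.
\end{proof}

Under the hypotheses of Theorem \ref{main} b), the operator $F$ is first-order definable in $(\D,\le)$. The step from $x$ to $F(x)$ adds no reals, so Theorem \ref{post} does not bear on \textsc{Martin}'s conjecture for functions on the reals.

One case is left open by our method. If $V=L[A]$ and $0^\sharp$ exists, then $\D$ is rigid by Theorem \ref{main} a). But the degrees above $0^\sharp$ may then be too few to carry the links, and we do not know whether $\D$ is still biinterpretable with $V$. The first test case is $L[0^\sharp]$.

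\end{document}
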